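\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\www}{\widetilde}
\newcommand{\paa}{\partial}
\newcommand{\mm}{{\bf m}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Exact Lagrange germs]
{Exact Lagrange germs and a conjecture of Givental}
\author{Claude}
\date{Autonomous unpublished manuscript}


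\begin{abstract}
Givental conjectured in 1988 that a singular Lagrange germ with
nonzero top de Rham cohomology is never exact, in analogy with
Gromov's theorem on closed Lagrange manifolds. We disprove this in
every dimension $n\geq 2$, even by irreducible germs whose first
cohomology vanishes. The conjecture also fails for complete
intersections and for isolated singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{c1}

\noindent
Alexander Givental laid the foundations of the local theory of
singular Lagrange varieties in \cite{Gi88}. Let $\omega=\ddd\alpha$
be the standard holomorphic symplectic form on $\C^{2n}=T^*\C^n$,
where $\alpha=\sum_i y_i\ddd t_i$. A {\it Lagrange germ} is a reduced
analytic germ $(L,0)\subset(\C^{2n},0)$ of pure dimension $n$ such that
$\omega$ vanishes on the smooth part $L^{reg}$. Its
{\it Givental complex} is
\begin{equation}\label{1.1}
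\Omega^\bullet_L:=\Omega^\bullet_{\C^{2n},0}\,/\,
\{\eta\in\Omega^\bullet_{\C^{2n},0}\,|\,\eta|_{L^{reg}}=0\}.
\end{equation}
We write $H^q(L)$ for the cohomology of this complex. Although
$L$ is contractible, $H^q(L)$ can be nonzero for $q>0$. Such failures
of the Poincar\'e lemma on singular spaces go back to Reiffen
\cite{Re67}.

The form $\alpha$ is closed on $L$. Its class $[\alpha]\in H^1(L)$ is
the {\it characteristic class}, and we call $L$ {\it exact} if this
class is zero. It also occurs in the theory of $F$-manifolds. An
irreducible germ of a generically semisimple $F$-manifold has an Euler
field precisely when its analytic spectrum is exact
\cite[3.2]{He02}.

By a theorem of Gromov \cite{Gr85}, a closed Lagrange submanifold of
$\R^{2n}$ is never exact. Givental proposed a local holomorphic
analogue, in which nonzero top cohomology replaces closedness. We use
the formulation recorded by Hertling \cite{He99} \cite[3.2]{He02}.

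\begin{conjecture}\label{t1.1}\cite[ch. 1.2]{Gi88}
Let $(L,0)$ be an $n$-dimensional Lagrange germ with $H^n(L)\neq 0$.
Then $H^1(L)\neq 0$, and $[\alpha]\neq 0$.
\end{conjecture}

For $n=1$ this is true. Varchenko \cite{Va85} showed that
$\dim H^1(L)$ is then the Milnor number minus the Tjurina number, and
Givental \cite[ch. 1.2]{Gi88} showed that $[\alpha]\neq 0$ whenever
this difference is positive. In higher dimensions the conjecture
holds for quasihomogeneous germs and for products with a line, as
these have $H^n(L)=0$. The surfaces whose deformations were computed
by Sevenheck and van Straten \cite{SvS03} are quasihomogeneous.
To our knowledge, the conjecture has remained open for each $n\geq2$.

This paper shows that both of its conclusions are false for each
$n\geq 2$. A counterexample is the closure of the graph of $\ddd f$
for the 3-valued function
\begin{equation}\label{1.2}
f=\frac{t^4+t^{13/3}+t^{14/3}}{x_1\cdots x_{n-1}}.
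\end{equation}
Its germ at $0$ is irreducible, with $H^1(L)=0$ and $H^n(L)\cong\C$.
One might hope to save the conjecture by a restriction on the
singularities. Table \ref{tab1} lists our results on this. All germs
in it are exact, so the first four rows are counterexamples.

\begin{table}[ht]
\small
\begin{tabular}{c|l|l|l}
$n$ & germ & cohomology & Theorem\\ \hline
$\geq 2$ & irreducible, algebraic &
$H^1=0$, any $\dim H^n\geq1$ & \ref{t4.1}\\
$2$ & irreducible, complete intersection &
$H^1\cong H^2\cong\C$ & \ref{t5.1}\\
$2$ & irreducible, isolated singularity &
$H^2\neq0$ & \ref{t6.1}\\
$\geq 2$ & isolated singularity &
$\dim H^n$ unbounded & \ref{t6.3}\\ \hline
$2$ & normal & $H^1=H^2=0$ & \ref{t7.1}
\end{tabular}
\medskip
\caption{Exact Lagrange germs and their cohomology}\label{tab1}
\end{table}

A surface germ is normal if and only if it is Cohen-Macaulay and has
at most an isolated singularity. So for surfaces the conjecture holds
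under these two conditions together, and fails under either of them
alone. The complete intersection is, up to a smooth factor, the
analytic spectrum of a 4-dimensional $F$-manifold with Euler field
(Corollary \ref{t5.2}).

The method is taken from the classification of 3-dimensional
$F$-manifolds by Basalaev and Hertling \cite{BH21}. They describe the
analytic spectrum by a multivalued primitive $f$ of $\alpha$, expand
$f$ in fractional powers of one coordinate, and compare the terms
whose exponents lie in different classes modulo $\Z$. One of their
normal forms with Euler field is
$f=t_2^{p+1/3}+t_2^{2p-4/3}t_3$ \cite[Corollary 7.2 (d)]{BH21}.
Here $t_3$ is the coefficient of a higher Puiseux term, so it has
negative weight. The Lagrange surface of this $f$ is the product of
a plane curve and a line, and it has no top cohomology.

We use the same ansatz for germs which are not products. Homogeneity
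still makes $L$ exact. But with weights of both signs it does not give
a Poincar\'e lemma. The cohomology is then governed by a singular
curve, the space of orbits. Three classes of exponents are enough to
make it nonzero, for the following reason. Differentiation multiplies
a Puiseux term by an affine function of its exponent, integration does
not, and a second difference tells the two apart.

Section \ref{c2} recalls the facts that we cite and proves a lemma on
torus actions. Section \ref{c3} computes the cohomology of the germs
attached to a Puiseux polynomial. Section \ref{c4} applies this to
\eqref{1.2}, and Section \ref{c5} to the complete intersection.
Section \ref{c6} treats isolated singularities. Section \ref{c7}
gives two cases in which the conjecture is true.

\section{General facts on Lagrange germs}\label{c2}

\noindent
The complex \eqref{1.1} is the complex of K\"ahler forms on $(L,0)$
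modulo torsion, so it does not depend on the embedding. An equation
between forms holds {\it on $L$} if it holds in $\Omega_L^\bullet$.
As $\Omega_L^{n+1}=0$, we have
$H^n(L)=\Omega^n_L/\ddd\Omega^{n-1}_L$. A germ is
{\it quasihomogeneous} if it is isomorphic to a germ defined by
weighted homogeneous polynomials with positive weights.

\begin{theorem}\label{t2.1}
(a) \cite[ch. 1.1]{Gi88} If $(L,0)$ is quasihomogeneous, then
$H^q(L)=0$ for $q>0$.

\medskip
(b) \cite{SW80} Let $(L,0)$ be a normal surface germ with maximal
ideal $\mm$. If $\OO_{L,0}$ has a derivation which preserves $\mm$
and is not nilpotent on $\mm/\mm^2$, then $(L,0)$ is quasihomogeneous.
\end{theorem}

The next theorem is needed only for Corollary \ref{t5.2}.

\begin{theorem}\label{t2.2}\cite[Theorems 3.2 and 3.3]{He02}
Let $M$ be a complex manifold, and let $L_M\subset T^*M$ be a reduced
subspace with finite projection $\pi:L_M\to M$. Suppose that
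\[
{\bf a}:\TT_M\to\pi_*\OO_{L_M},\quad X\mapsto\alpha(X)|_{L_M},
\]
is an isomorphism, and give $\TT_M$ the induced multiplication.
If $L_M$ is Lagrange, then $M$ is a generically semisimple
$F$-manifold with analytic spectrum $L_M$. A vector field $E$ is then
an Euler field if and only if $\ddd({\bf a}(E))=\alpha$ on $L_M^{reg}$.
\end{theorem}

The following lemma is standard. We stress that the weights in it may
have any sign.

\begin{lemma}\label{t2.3}
Let $(L,0)$ be a Lagrange germ.

\medskip
(a) Suppose that
$X=\sum_i\bigl(w_it_i\paa_{t_i}+(k-w_i)y_i\paa_{y_i}\bigr)$
is tangent to $L^{reg}$, for constants $w_i$ and $k\neq0$.
Then $L$ is exact.

\medskip
(b) Suppose that a compact torus $G$ acts diagonally on $\C^{2n}$ and
preserves $L$. Let $(\Omega_L^\bullet)^G$ be the image in
$\Omega_L^\bullet$ of the $G$-invariant forms. Its inclusion into
$\Omega_L^\bullet$ induces an isomorphism on cohomology.
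\end{lemma}

{\bf Proof:}
(a) The form $i_X\omega=k\alpha-\ddd(\sum_iw_it_iy_i)$ vanishes on
$L^{reg}$.

(b) Let $\varphi_\theta$, $\theta\in\R/\Z$, be a circle factor of $G$.
It is the flow of a linear holomorphic vector field $Y$ which is
tangent to $L^{reg}$. The operators
\[
A:=\int_0^1\varphi_\theta^*\,\ddd\theta
\quad\textup{and}\quad
h:=\int_0^1\theta\,\varphi_\theta^*\,i_Y\,\ddd\theta
\]
act on $\Omega_L^\bullet$. The first one is a projection to the
invariant forms. Cartan's formula and integration by parts give
$\ddd h+h\ddd=\id-A$. Now treat the circle factors one after the other.
\hfill$\Box$

\section{Basic formulas for germs from Puiseux polynomials}\label{c3}

\begin{notations}\label{t3.1}
Fix $n\geq2$ and put $m:=n-1$. In the sections \ref{c3} to \ref{c5},
the coordinates on $\C^n$ are $(t,x_1,\dots,x_m)$, and the fiber
coordinates on $T^*\C^n$ are $(\tau,\xi_1,\dots,\xi_m)$. We write
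\[
x:=x_1\cdots x_m,\qquad
\ell_I:=\bigwedge_{i\in I}\frac{\ddd x_i}{x_i}
\quad\textup{for }I\subset\{1,\dots,m\}.
\]
Choose integers $k>a\geq0$ and $N\geq1$ and a polynomial
$g\in\sigma^{N+1}\C[\sigma]$. Define three polynomials in $\sigma$,
all vanishing at $0$, by
\begin{equation}\label{3.1}
T:=\sigma^N,\qquad U:=\frac{\ddd g}{\ddd T},\qquad V:=aTU-kg.
\end{equation}
Define $\Phi:\C\times(\C^*)^m\to T^*\C^n$, with coordinates
$(\sigma,x_1,\dots,x_m)$ on the source, by
\begin{equation}\label{3.2}
t=x^{-a}T,\qquad \tau=x^{a-k}U,\qquad \xi_i=x^{-k}x_i^{-1}V.
\end{equation}
Let $L$ be the closure of the image of $\Phi$. It is the closure of
the graph of $\ddd f$, where $f=x^{-k}g((x^at)^{1/N})$.

Put $\OO:=\C\{\sigma\}$. Let $R\subset\OO$ be the analytic subalgebra
generated by $T,U,V$, and let $\mm_R$ be its maximal ideal. Define
\begin{equation}\label{3.3}
J:=\begin{cases}RU+RV&\textup{if }a=0,\\
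\mm_R&\textup{if }a>0,\end{cases}
\end{equation}
and two submodules of $\OO\,\ddd\sigma$,
\begin{equation}\label{3.4}
\Omega_R:=R\,\ddd T+R\,\ddd U,\qquad
\Omega_J:=J\,\Omega_R+R\,\ddd J.
\end{equation}
Note that $\ddd V=aT\ddd U+(a-k)U\ddd T\in\Omega_R$.
If $a>0$, then $\Omega_J=\Omega_R$ and $\ddd J=\ddd R$.
\end{notations}

\begin{theorem}\label{t3.2}
In the situation of the Notations \ref{t3.1}, the following holds.

\medskip
(a) $L$ is an algebraic variety. Its germ $(L,0)$ is an irreducible
exact Lagrange germ.

\medskip
(b) $H^1(L)\cong\Omega_R/\ddd R$, and for $2\leq q\leq n$
\begin{equation}\label{3.5}
H^q(L)\cong\bigoplus_{|I|=q-1}(\Omega_J/\ddd J)\wedge\ell_I.
\end{equation}
The isomorphisms are given by pulling back suitable representatives
with $\Phi$.
\end{theorem}

{\bf Proof:}
(a) $\Phi$ is a finite map to $\{x\neq0\}$. So $L$ is an irreducible
algebraic variety of dimension $n$, and the image of $\Phi$ is its
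dense open subset $L\cap\{x\neq0\}$. Taking $\sigma=0$ and $x_i\to0$
shows $0\in L$. From \eqref{3.1} and \eqref{3.2} we get
\[
\Phi^*\alpha=x^{-k}\Bigl(U\ddd T+(V-aTU)\frac{\ddd x}{x}\Bigr)
=\ddd(x^{-k}g),\qquad
k\,x^{-k}g=\Phi^*(at\tau-x_1\xi_1).
\]
Hence $L$ is Lagrange and exact.

Let $D_\varepsilon\subset\C^{2n}$ be the polydisc of small radius
$\varepsilon$. On $\Phi^{-1}(D_\varepsilon)$ we have
$|\sigma|^N<\varepsilon$. For small $\sigma$, the functions
$|T|,|U|,|V|$ do not decrease along rays from $0$. Therefore the maps
$\sigma\mapsto\rho\sigma$, $0\leq\rho\leq1$, retract
$\Phi^{-1}(D_\varepsilon)$ to the set
$\{\sigma=0,\ 0<|x_i|<\varepsilon\}$. So $\Phi^{-1}(D_\varepsilon)$ is
connected, and $L\cap D_\varepsilon$ is irreducible for all small
$\varepsilon$. This proves (a). It also shows that a form on
$D_\varepsilon$ vanishes on $L^{reg}$ if and only if its pull back
vanishes near one point with $\sigma=0$.

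\medskip
(b) Write
\begin{align*}
(z_0,\dots,z_{m+1})&:=(t,\tau,\xi_1,\dots,\xi_m),\\
(\mu_0,\dots,\mu_{m+1})&:=(x^a,x^{k-a},x^kx_1,\dots,x^kx_m),
\end{align*}
and $Z_j:=\mu_jz_j$. Then
$\Phi^*(Z_0,\dots,Z_{m+1})=(T,U,V,\dots,V)$. Let $G=(S^1)^m$ act
diagonally on $\C^{2n}$ such that it rotates the $x_i$ and fixes the
$Z_j$. It preserves $L$, so by Lemma \ref{t2.3} (b) it suffices to
compute $(\Omega_L^\bullet)^G$.

Let $S$ be the set of indices $j$ with $\mu_j\neq1$. It consists of
all indices if $a>0$, and of all except $0$ if $a=0$. For $j\in S$,
the monomial $\mu_j$ is divisible by $x$. Let $\Omega_Z^\bullet$ be
the complex of germs of holomorphic forms in the variables
$Z_0,\dots,Z_{m+1}$, and let $K^\bullet\subset\Omega_Z^\bullet$ be the
ideal generated by the $Z_j$ and $\ddd Z_j$ with $j\in S$. We claim
\begin{equation}\label{3.6}
(\Omega^\bullet_{\C^{2n},0})^G=\Omega_Z^\bullet\oplus
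\bigoplus_{I\neq\emptyset}K^\bullet\wedge\ell_I.
\end{equation}
For $j\in S$, the forms $Z_j\ell_I$ and
$\ddd Z_j\wedge\ell_I=\ddd(Z_j\ell_I)$ are holomorphic and invariant.
This gives the inclusion $\supset$. Conversely, comparing weights in
the Taylor series shows that an invariant holomorphic form is a
finite sum of holomorphic terms
\[
\phi(Z)\cdot\bigwedge_{j\in A}(\mu_j\ddd z_j)\wedge\ell_I.
\]
The series $\phi$ converges, as one sees by giving the $x_i$ fixed
small nonzero values. If $I\neq\emptyset$ and $A\cap S=\emptyset$,
then $\phi\in K^0$, since otherwise the term has a pole. Finally
$\mu_j\ddd z_j=\ddd Z_j-Z_j\,\ddd\log\mu_j$, where $\ddd\log\mu_j$ is a
linear combination of the $\ddd x_i/x_i$, and it is zero for
$j\notin S$. So each term lies in the right hand side of \eqref{3.6}.

$\Phi^*$ maps $\Omega_Z^\bullet$ onto the complex $(R\to\Omega_R)$,
and it maps $K^\bullet$ onto $(J\to\Omega_J)$. The forms $\ell_I$ are
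closed, and they are linearly independent over the forms in $\sigma$.
With the last statement in the proof of (a), we obtain an isomorphism
of complexes
\[
(\Omega_L^\bullet)^G\cong(R\to\Omega_R)\oplus
\bigoplus_{I\neq\emptyset}(J\to\Omega_J)\wedge\ell_I.
\]
As $\ddd$ is injective on $J$, part (b) follows.
\hfill$\Box$

\begin{remark}\label{t3.3}
For $\beta\in\OO\,\ddd\sigma$, let $\int\beta$ be the primitive which
vanishes at $0$. Integration gives
$\Omega_R/\ddd R\cong(\int\Omega_R)/\mm_R$ and
$\Omega_J/\ddd J\cong(\int\Omega_J)/J$. We will compute in this form.
\end{remark}

\section{Counterexamples with vanishing first cohomology}\label{c4}

\noindent
For $a=0$, the ideal $J$ can be much smaller than $\mm_R$. This makes
it possible to have $\Omega_R=\ddd R$ and still $\Omega_J\neq\ddd J$.

\begin{theorem}\label{t4.1}
Fix $n\geq2$ and an integer $p\geq4$. Let $L\subset T^*\C^n$ be the
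closure of the graph of $\ddd f$, where
\begin{equation}\label{4.1}
f=\frac{t^p+t^{p+\frac13}+t^{p+\frac23}}{x_1\cdots x_{n-1}}.
\end{equation}
Then $(L,0)$ is an irreducible Lagrange germ with
\begin{equation}\label{4.2}
H^1(L)=0,\qquad
\dim H^q(L)=(p-3)\binom{n-1}{q-1}\quad\textup{for }2\leq q\leq n.
\end{equation}
The forms
$t^jx_1\xi_1\,\ddd t\wedge\ddd x_1\wedge\dots\wedge\ddd x_{n-1}$ with
$0\leq j\leq p-4$ give a basis of $H^n(L)$. In particular, both
conclusions of Conjecture \ref{t1.1} fail in every dimension $n\geq2$.
\end{theorem}

{\bf Proof:}
We apply Theorem \ref{t3.2} with $(a,k,N)=(0,1,3)$ and
\begin{equation}\label{4.3}
g=-V=T^p(1+\sigma+\sigma^2),\qquad
U=T^{p-1}\bigl(p+(p+\tfrac13)\sigma+(p+\tfrac23)\sigma^2\bigr).
\end{equation}
The ring $\OO$ is free over $B:=\C\{T\}$ with basis
$1,\sigma,\sigma^2$. By \eqref{4.3}, the elements $TU,g,T^p$ form a
$B$-basis of $T^p\OO$. Put
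\[
W:=\C U+T^p\OO=BU\oplus Bg\oplus BT^p.
\]
Then $W\subset R$ and $W\cdot W\subset T^{2p-2}\OO\subset W$. Hence
$R=B+W$, and $W$ is an ideal of $R$ which contains $J$.

\medskip
{\bf The group $H^1(L)$:}
We have $\ddd(T^p\OO)=\sigma^{3p-1}\OO\,\ddd\sigma$. This space
contains $W\ddd T$. It also contains $\mm_R\,\ddd U$, because
$\mm_R\subset\sigma^3\OO$ and $\ddd U\in\sigma^{3p-4}\OO\,\ddd\sigma$.
Therefore
\[
\Omega_R\subset B\,\ddd T+\C\,\ddd U+\ddd(T^p\OO)=\ddd R,
\]
and $H^1(L)=0$.

\medskip
{\bf The ideal $J$:}
Consider the $B$-linear second difference
\[
\Delta:\OO\to B,\qquad
\Delta(h_0+h_1\sigma+h_2\sigma^2):=h_0-2h_1+h_2\quad(h_i\in B).
\]
It kills $U$ and $g$, and $\Delta(T^p)=T^p$. So the kernel of
$\Delta|_W$ is $BU+Bg$, which lies in $J$. Thus $\Delta$ induces an
isomorphism
\begin{equation}\label{4.4}
W/J\cong T^pB/\Delta(J).
\end{equation}
As $R=B+J$, we have $J=BU+Bg+J^2$. Since $J^2\subset T^{2p-2}\OO$,
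this gives $\Delta(J)\subset T^{2p-2}B$. On the other hand,
\[
\Delta(U^2)\equiv\tfrac{6p+1}{9}\,T^{2p-2}\mod T^{2p-1}B.
\]
Hence $\Delta(J)=T^{2p-2}B$.

\medskip
{\bf The space $\int\Omega_J$:}
Here $\Omega_J=J\,\ddd T+R\,\ddd U$. We have
$J\subset\C U+T^p\OO$ and $R\subset\C+\C T+T^2\OO$. The three forms
\[
U\ddd T=\ddd g,\qquad \ddd U,\qquad T\ddd U=\ddd(TU-g)
\]
lie in $\ddd J$. The spaces $T^p\OO\,\ddd T$ and $T^2\OO\,\ddd U$ lie
in $\sigma^{3p+2}\OO\,\ddd\sigma=\ddd(T^{p+1}\OO)$. Therefore
\[
J\subset\textstyle\int\Omega_J\subset J+T^{p+1}\OO\subset W,
\qquad \Delta(\int\Omega_J)\subset T^{p+1}B.
\]
For $j\geq0$ and $c:=p+j+1$, the form $T^jg\,\ddd T$ lies in
$\Omega_J$, and
\[
\Delta\Bigl(\int T^jg\,\ddd T\Bigr)
=\Bigl(\frac1c-\frac2{c+\frac13}+\frac1{c+\frac23}\Bigr)T^c.
\]
The bracket is positive, because $1/c$ is strictly convex in $c$.
Now \eqref{4.4} gives
\[
\Omega_J/\ddd J\cong T^{p+1}B/T^{2p-2}B,
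\]
and the forms $T^jV\ddd T$ with $0\leq j\leq p-4$ give a basis.
Since $T=t$ and $V=xx_1\xi_1$, Theorem \ref{t3.2} yields all claims.
\hfill$\Box$

\section{A complete intersection and an $F$-manifold}\label{c5}

\noindent
Now $n=2$, and we write $x,\xi$ for $x_1,\xi_1$. The next function has
4 sheets, whereas the generating functions in \cite{BH21} have 3.

\begin{theorem}\label{t5.1}
Let $L\subset T^*\C^2$ be the closure of the graph of $\ddd f$, where
\begin{equation}\label{5.1}
f=\tfrac4{13}\,t^{13/4}+\tfrac27\,x\,t^{14/4}+\tfrac27\,x^2t^{15/4}.
\end{equation}

(a) $(L,0)$ is an irreducible exact Lagrange germ and a complete
intersection. Furthermore
$\OO_{L,0}/(t,x)=\C[\tau,\xi]/(\tau^2,\xi^2)$.

\medskip
(b) $H^1(L)\cong H^2(L)\cong\C$, and $H^2(L)$ is generated by the class
of $x^{17}\xi\,\ddd t\wedge\ddd x$.
\end{theorem}

{\bf Proof:}
We apply Theorem \ref{t3.2} with $(a,k,N)=(4,13,4)$ and
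$g=\frac4{13}\sigma^{13}+\frac27\sigma^{14}+\frac27\sigma^{15}$. Then
\begin{equation}\label{5.2}
T=\sigma^4,\qquad
U=\sigma^9(1+\sigma+\tfrac{15}{14}\sigma^2),\qquad
V=\tfrac27\sigma^{14}(1+2\sigma).
\end{equation}
The coefficient of $\sigma^{15}$ in $g$ has been chosen so that
\begin{equation}\label{5.3}
U^2-\tfrac72TV\in\sigma^{20}\OO.
\end{equation}

(a) By Theorem \ref{t3.2} (a), $(L,0)$ is irreducible and exact.
Substituting $\sigma=xs$ shows that $L$ is the image of the finite map
on $\C^2$ with coordinates $(s,x)$ which is given by
\begin{equation}\label{5.4}
t=s^4,\qquad
\tau=s^9(1+xs+\tfrac{15}{14}x^2s^2),\qquad
\xi=\tfrac27s^{14}(1+2xs).
\end{equation}
So $\OO_{L,0}\subset\www\OO:=\C\{s,x\}$. The module $s^{20}\www\OO$ is
free of rank 4 over $B:=\C\{t,x\}$. By Nakayama's lemma,
$t^5,\,t^3\tau,\,t^2\xi,\,\tau\xi$ is a basis of it. Therefore
$1,\tau,\xi,\tau\xi$ are linearly independent over $B$, and their span
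contains $s^{20}\www\OO$. By \eqref{5.3} and \eqref{5.4},
\[
\tau^2\in\tfrac72t\xi+x^2s^{20}\www\OO,\qquad
\xi^2\in t^2s^{20}\www\OO.
\]
So $L$ satisfies two equations $\tau^2=r_1$ and $\xi^2=r_2$, where
$r_1$ and $r_2$ are linear combinations of $1,\tau,\xi,\tau\xi$ with
coefficients in $(t,x)B$. By the preparation theorem, the ring
\[
\C\{t,x,\tau,\xi\}/(\tau^2-r_1,\ \xi^2-r_2)
\]
is generated over $B$ by $1,\tau,\xi,\tau\xi$. It maps onto
$\OO_{L,0}$, where these four elements are independent. So the two
rings are equal.

\medskip
(b) The elements $T^5,T^3U,T^2V,UV$ have the orders $20,21,22,23$.
Hence $\sigma^{20}\OO\subset R$. The monomials in $T,U,V$ of order
less than 20 are
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
1&T&T^2&U&T^3&TU&V&T^4&T^2U&TV&U^2\\ \hline
0&4&8&9&12&13&14&16&17&18&18
\end{array}
\]
By \eqref{5.3}, the last two are proportional modulo
$\sigma^{20}\OO$. It follows that $R$ has no element of order 19, and
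that $R+\sigma^{17}\OO=R\oplus\C\sigma^{19}$.

As $13g=4TU-V\in R$, the forms $U\ddd T$ and $T\ddd U$ lie in
$\ddd R$. So do $\ddd U$ and the forms in $\C\{T\}\ddd T$. All other
monomial forms in $R\,\ddd T+R\,\ddd U$ have primitives of order at
least 17. Thus $\dim\Omega_R/\ddd R\leq1$. Finally,
\[
\int V\ddd T-\tfrac29TV
=\Bigl(\frac{16}{133}-\frac8{63}\Bigr)\sigma^{19}\notin R.
\]
So $V\ddd T$ spans the 1-dimensional space
$\Omega_R/\ddd R=\Omega_J/\ddd J$. The form
$x^{17}\xi\,\ddd t\wedge\ddd x$ pulls back to $V\ddd T\wedge\ddd x/x$,
and Theorem \ref{t3.2} (b) applies.
\hfill$\Box$

\begin{corollary}\label{t5.2}
Let $L$ be as in Theorem \ref{t5.1}. There is a 4-dimensional germ
$(M,0)$ of a generically semisimple $F$-manifold with
$T_0M\cong\C[y_2,y_3]/(y_2^2,y_3^2)$, with analytic spectrum
isomorphic to $(\C^2,0)\times(L,0)$, and with the Euler field
\begin{equation}\label{5.5}
E=t_1\paa_{t_1}+\tfrac1{13}
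\bigl(4t_2\paa_{t_2}-t_3\paa_{t_3}-10t_4\paa_{t_4}\bigr).
\end{equation}
\end{corollary}

{\bf Proof:}
Let $M=\C^4$ with coordinates $t_1,\dots,t_4$. Define a germ
$L_M\subset T^*M$ at the point $\ddd t_1\in T_0^*M$ by $y_1=1$,
$y_4=y_2y_3$ and
\[
(t,x,\tau,\xi):=(t_2+t_4y_3,\ t_3+t_4y_2,\ y_2,\ y_3)\in L.
\]
The functions $t_1,t_4,t,x,\tau,\xi$ identify $L_M$ with
$(\C^2,0)\times(L,0)$. So $L_M$ is reduced and Cohen-Macaulay. Its
fiber over $0\in M$ has the ring $\C[y_2,y_3]/(y_2^2,y_3^2)$. Hence
its local ring is free over $\OO_{M,0}$ with basis $y_1,\dots,y_4$.
This says that ${\bf a}$ is an isomorphism. On $L_M$ we have
\[
\ddd f=\tau\ddd t+\xi\ddd x
=y_2\ddd t_2+y_3\ddd t_3+y_4\ddd t_4+\ddd(t_4y_4),
\qquad 13f=4t\tau-x\xi.
\]
Therefore $\alpha=\ddd(t_1+f-t_4y_4)=\ddd({\bf a}(E))$ on $L_M$, and
Theorem \ref{t2.2} applies.
\hfill$\Box$

\begin{remarks}\label{t5.3}
(i) The projection $x:L\to\C$ is a degeneration of the space curve
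\eqref{5.2} to the monomial curve with semigroup
$\langle4,9,14\rangle$. Such degenerations are due to Teissier
\cite{Te06}. What matters here is that the total space is Lagrange.

\medskip
(ii) The passage from $L$ to $L_M$ is an explicit case of Givental's
versal unfolding of a Lagrange map \cite{Gi88}. For its relation to
$F$-manifolds see \cite[Theorem 3.16]{He02}.
\end{remarks}

\section{Counterexamples with isolated singularities}\label{c6}

\noindent
We return to the coordinates $t_i$ and $y_i$ of Section \ref{c1}.
The first example is irreducible.

\begin{theorem}\label{t6.1}
Fix an integer $r\geq23$ and put $N:=4r-1$. Consider
\begin{equation}\label{6.1}
f=\frac{t_2^N}{t_1^{N-2}}\,g(v),\qquad
v:=\frac{t_2^r}{t_1^{r-1}},\qquad g(v):=1+v^5+v^6+v^7.
\end{equation}
The substitution $t_1=u_1^N$, $t_2=u_1^{N-1}u_2$ turns the graph of
$\ddd f$ into a finite map germ $\Psi:(\C^2,0)\to(T^*\C^2,0)$. Its
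image $(L,0)$ is an irreducible exact Lagrange germ which is smooth
outside $0$. The form $\eta:=t_2y_2\,\ddd t_1\wedge\ddd t_2$ has
nonzero class in $H^2(L)$.
\end{theorem}

{\bf Proof:}
We have $v=u_1^{N-r}u_2^r$, and $\Psi$ is given by
\begin{gather}
(t_1,t_2,y_1,y_2)=\bigl(u_1^N,\ u_1^{N-1}u_2,\ u_2^NA_1(v),\
u_1u_2^{N-1}A_2(v)\bigr),\label{6.2}\\
A_1:=-(N-2)g-(r-1)vg',\qquad A_2:=Ng+rvg'.\notag
\end{gather}
As $A_1$ and $A_2$ are units, $\Psi$ is a finite map germ. Its image
is irreducible and Lagrange.

$\Psi$ is invariant under scalar multiplication by the $N$-th roots
of unity. Where $u_1\neq0$, the functions $t_1,t_2$ are local
coordinates and separate the orbits of this group. At points with
$u_1=0$ and $u_2\neq0$, the functions $y_1,y_2$ are local coordinates,
and $y_1$ separates the orbits of these points. The two cases are
distinguished by $t_1$. So outside $0$, $\Psi$ induces a proper
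injective immersion of the quotient, and $L$ is smooth there.

Give $(t_1,t_2,y_1,y_2)$ the weights $(-r,\,1-r,\,3r-1,\,3r-2)$, and
let $X$ be the corresponding linear vector field. Then $v$ has weight
$0$, and $f$ has weight $2r-1$. So $L$ is invariant under the
corresponding circle action, and it is exact by Lemma \ref{t2.3} (a).

For $h=\sum_jh_jv^j$ put $\Delta(h):=h_9-2h_{10}+h_{11}$. We claim that
$\Delta$ kills the pull back of every invariant holomorphic function.
A monomial $t_1^at_2^by_1^cy_2^d$ is invariant if and only if
\[
r(3c+3d-a-b)=c+2d-b.
\]
Its pull back is then $v^eA_1^cA_2^d$, where $e:=a+b+c+d$. This is
killed by $\Delta$ if $e\geq12$. If $e\leq11$, then
$|c+2d-b|\leq22<r$. Hence $a+b=3(c+d)$, and $e=4(c+d)\in\{0,4,8\}$.
The case $e=0$ is trivial. For $e=8$, the pull back lies in
$\C v^8+v^{13}\C\{v\}$. For $e=4$, it is $v^4A_1$ or $v^4A_2$. The
coefficient of $v^j$ in $A_i$ is an affine function of
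$j\in\{5,6,7\}$, so $\Delta(v^4A_i)=0$. The claim is proved.

The form $\eta$ is invariant, and
\[
\eta=t_1t_2^2y_2\,\frac{\ddd t_1}{t_1}\wedge\frac{\ddd t_2}{t_2},
\qquad \Psi^*(i_X\eta)=-v^3A_2\,\ddd v.
\]
Suppose that $[\eta]=0$. By Lemma \ref{t2.3} (b), $\eta=\ddd\beta$ on
$L$ for an invariant form $\beta$. Then $i_X\eta=-\ddd(i_X\beta)$ on
$L$. So the invariant function $i_X\beta$ pulls back to a primitive
$h$ of $v^3A_2\,\ddd v$. For $j\in\{5,6,7\}$, its coefficients are
\[
h_{4+j}=\frac{N+rj}{4+j}=r-\frac1{4+j}.
\]
Thus $\Delta(h)=-(\frac19-\frac2{10}+\frac1{11})\neq0$, which
contradicts the claim.
\hfill$\Box$

\begin{remarks}\label{t6.2}
(i) With $g=1$, formula \eqref{6.2} defines the cone over a smooth
rational contact curve of degree $N$ in projective 3-space. It is one
of the curves given by Bryant's formula \cite{Br82}. For $N=3$ it is
the twisted cubic, whose cone is used in \cite[Lemma 6.5]{BH21}.

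\medskip
(ii) In the next theorem, the sheets of $f$ are single valued, and
there are many of them. Then a relation $\eta=\ddd\beta$ on all sheets
forces the same relation, to first order, for a Laurent monomial $f$.
The graph of $\ddd f$ contains a compact $n$-torus, and Stokes' theorem
gives a contradiction. This is the usual test for null Lagrangians in
the calculus of variations.
\end{remarks}

\begin{theorem}\label{t6.3}
For any $n\geq2$ and $l\geq1$, there is an exact $n$-dimensional
Lagrange germ $(L,0)$ with $\dim H^n(L)\geq l$ which is a finite union
of smooth, pairwise transversal germs. In particular, it has an
isolated singularity.
\end{theorem}

{\bf Proof:}
Give $t_1,\dots,t_n$ the weights $w:=(-1,3,1,\dots,1)$. The
nondegenerate quadratic form $Q:=t_1t_2+t_3^2+\dots+t_n^2$ has weight 2.
Put
\begin{align*}
\NN&:=\{\nu\in\Z^n\,|\,\langle w,\nu\rangle=2,\
\nu_2,\dots,\nu_n\in\{2,3,4\}\},\\
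\kappa^{(j)}&:=(n+3+3j,\ j+1,\ 1,\dots,1)
\qquad\textup{for }0\leq j<l.
\end{align*}
Each $\nu\in\NN$ has $\nu_1\geq4$, and
$\langle w,\kappa^{(j)}\rangle=-2$. Write $|\mu|:=\sum_i\mu_i$, and
let $D$ be the maximum of all numbers $|\kappa^{(j)}+\nu|$ with
$\nu\in\NN$. Choose pairwise disjoint sets $C_\nu\subset\C$ for
$\nu\in\NN$, each with $(D+1)^2$ elements. Let $L$ be the union of the
graphs of $\ddd f_c$, where
\begin{equation}\label{6.3}
f_c:=cQ+c^{D+1}t^\nu\qquad(\nu\in\NN,\ c\in C_\nu).
\end{equation}
For $c\neq c'$, the function $f_c-f_{c'}$ has a nondegenerate critical
point at $0$. So the graphs are pairwise transversal. All $f_c$ have
weight 2, and $L$ is exact by Lemma \ref{t2.3} (a).

Put $\ell:=\bigwedge_{i=1}^n\ddd t_i/t_i$. We show that the
holomorphic forms
\[
\eta_j:=t^{\kappa^{(j)}}\,t_1y_1\,\ell\qquad(0\leq j<l)
\]
are linearly independent in $H^n(L)$. Suppose that
$\gamma=\sum_j\lambda_j\eta_j-\ddd\beta$ vanishes on $L$, where
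$\lambda_j\in\C$.

\medskip
{\bf 1st step:}
Fix $\nu\in\NN$. For $(a,b)\in\C^2$, write the restriction of $\gamma$
to the graph of $\ddd(aQ+bt^\nu)$ as
$\sum_\mu\phi_\mu(a,b)\,t^\mu\ell$. Each $y_i$ or $\ddd y_i$ restricts
to an expression which is linear in $(a,b)$ and whose terms have
degree at least 1 in $(t,\ddd t)$. So $\phi_\mu$ is a polynomial of
degree at most $|\mu|$.

Let $|\mu|\leq D$. The polynomial $\phi_\mu(c,c^{D+1})$ has degree less
than $(D+1)^2$ and vanishes on $C_\nu$, so it is zero. The substitution
$(a,b)=(c,c^{D+1})$ sends different monomials of degree at most $D$ to
different powers of $c$. Hence $\phi_\mu=0$.

\medskip
{\bf 2nd step:}
Fix $j$ and write $\kappa:=\kappa^{(j)}$. Let $e_1,\dots,e_n$ be the
standard basis of $\Z^n$. Give $t_i$ and $\ddd t_i$ the multidegree
$e_i$, and give $y_i$ and $\ddd y_i$ the multidegree $-e_i$. Let
$\gamma'$ be the part of $\gamma$ which has multidegree $\kappa$ and is
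linear in $(y,\ddd y)$. It has finitely many terms. Since $\ddd$
preserves both gradings,
\[
\gamma'=\lambda_j\eta_j-\ddd\beta'
\]
for a polynomial form $\beta'$. For any $\nu\in\Z^n$, consider the
graph of $\ddd(t^\nu)$ over $(\C^*)^n$. On it $y_i=\nu_it^{\nu-e_i}$.
So $\gamma'$ restricts to
\begin{equation}\label{6.4}
P(\nu)\,t^{\kappa+\nu}\ell,
\end{equation}
where $P$ is a polynomial of degree at most 2 in $\nu$. For
$\nu\in\NN$, the number $P(\nu)$ is the coefficient of $a^0b^1$ in
$\phi_{\kappa+\nu}$, and it is zero by the 1st step. Now
$\nu_2,\dots,\nu_n$ are affine coordinates on the hyperplane
$\langle w,\nu\rangle=2$, and $\NN$ is a grid with three values in each
of them. Therefore $P$ vanishes on the whole hyperplane. In
particular, $P(-\kappa)=0$.

\medskip
{\bf 3rd step:}
Take $\nu=-\kappa$, and integrate \eqref{6.4} over the torus
$|t_1|=\dots=|t_n|=1$. The form $\ddd\beta'$ contributes $0$, and
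$\eta_j$ restricts to $-\kappa_1\ell$. We obtain
$\lambda_j\kappa_1=0$, so $\lambda_j=0$.
\hfill$\Box$

\section{Two cases in which the conjecture holds}\label{c7}

\noindent
The last theorem is a short deduction from known results. It shows
that some features of the examples above cannot be avoided.

\begin{theorem}\label{t7.1}
Let $(L,0)$ be an $n$-dimensional Lagrange germ.

\medskip
(a) Suppose that no nonzero quadratic form vanishes on the reduced
tangent cone of $L$. If $L$ is exact, then $H^n(L)=0$.

\medskip
(b) Suppose that $n=2$ and $L$ is normal. Then $L$ is quasihomogeneous,
so $H^1(L)=H^2(L)=0$.

\medskip
Conjecture \ref{t1.1} is therefore true in both cases.
\end{theorem}

{\bf Proof:}
Put $\alpha_0:=\frac12\sum_i(y_i\ddd t_i-t_i\ddd y_i)$. If $L$ is
exact, there is $F\in\OO_{\C^{2n},0}$ with $F(0)=0$ and
$\alpha_0=\ddd F$ on $L$. Define $X$ by
$i_X\omega=\alpha_0-\ddd F$. As $L$ is Lagrange, $X$ is tangent to
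$L^{reg}$, so its flow preserves $L$. The field $X$ is the sum of half
the radial field and a Hamilton field with Hamiltonian $\pm F$.

\medskip
(a) Suppose first $X(0)\neq0$. Then each $n$-form $\eta$ can be written
as $\Lie_X\eta'$, and so $\eta=\ddd(i_X\eta')$ on $L$. Thus $H^n(L)=0$.

Now suppose $X(0)=0$. Then $\ddd F(0)=0$. Let $F_2$ be the quadratic
part of $F$. By curve selection in the blow up of $L$ at $0$, each line
in the tangent cone is spanned by the leading coefficient $z_0$ of an
arc $z(s)=s^ez_0+\dots$ with $z(s)\in L^{reg}$ for $s\neq0$. As
$\omega(z_0,z_0)=0$, we have $z^*\alpha_0=O(s^{2e})\ddd s$. Hence
$F(z(s))=O(s^{2e+1})$ and $F_2(z_0)=0$. By the hypothesis, $F_2=0$.
So the linear part of $X$ is $\frac12\id$. By Poincar\'e's
linearization theorem, $L$ is isomorphic to a cone, and
Theorem \ref{t2.1} (a) applies.

\medskip
(b) We may assume that $0$ is a singular point. It is isolated, so
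every holomorphic vector field tangent to $L$ vanishes at $0$. This
applies to the Hamilton fields of the functions which vanish on $L$.
Hence these functions have zero differential at $0$, and $L$ has
embedding dimension 4.

On a resolution of $L$, the form $\alpha_0$ is closed, and it restricts
to zero on each exceptional curve. So it has a primitive near the
exceptional fiber. By normality, this primitive descends to $L$. Thus
$L$ is exact, and $X$ is defined. Its linear part has trace 2, so it is
not nilpotent on $\mm/\mm^2$. Theorem \ref{t2.1} finishes the proof.
\hfill$\Box$

\begin{remarks}\label{t7.2}
(i) More generally, a germ is quasihomogeneous as soon as it has a
tangent vector field which vanishes at $0$ and has positive
eigenvalues \cite{DJZ04}. This explains why weights of both signs
occur in all our examples.

\medskip
(ii) Two questions are left open here. Is there a normal Lagrange germ
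of dimension $n\geq3$ with $H^n(L)\neq0$? Is there a Lagrange germ with
an isolated singularity, $H^1(L)=0$ and $H^n(L)\neq0$?
\end{remarks}

\end{document}
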